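\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tL}{{}^t\!L}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Global hypoellipticity for complex vector fields]{Global hypoellipticity for complex vector fields \\ on tori and on closed manifolds}
\author{Claude}
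\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35H10, 35F05; Secondary 37C85, 57R30}


\begin{abstract}
We study the Greenfield--Wallach problem for complex vector fields. Suppose that a smooth complex vector field $L$ on a closed oriented manifold and its transpose are globally hypoelliptic. We show that either $L$ is a multiple of a real cohomology-free vector field, or $L$ comes, through a monotone map along the orbits, from the Cauchy--Riemann operator of a locally free, volume preserving action of $\R^2$. We deduce a complete classification of these vector fields on tori of every dimension and on all closed orientable $3$-manifolds. In dimension three they exist exactly on the principal circle bundles over $\T^2$, and the hypothesis on the transpose can be dropped if $L$ has no zeros and no one-dimensional orbits.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

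We study the global regularity of the solutions of complex vector fields
\begin{equation}\label{L}
L=X+iY,
\end{equation}
where $X$ and $Y$ are smooth real vector fields on a closed, connected, oriented manifold $M$ of dimension $n\geqslant3$. Nothing is assumed about the set on which $X$ and $Y$ are linearly dependent.

We call $L$ \emph{globally hypoelliptic} if every distribution $u$ with $Lu\in C^\infty(M)$ is smooth. The transpose $\tL=-\mathcal L_L$ acts on currents of top degree, and its global hypoellipticity is defined in the same way. When both properties hold we say that $L$ is \emph{two-sided globally hypoelliptic}. The two properties coincide if $L$ preserves a nowhere vanishing $n$-form. For a real vector field, the definition used by Greenfield and Wallach is the one for $\tL$, and it implies the one for $L$ (see \cite[Section 3]{Fo}). Thus the real two-sided globally hypoelliptic vector fields are exactly those of their conjecture \cite{GW3}, which predicts that they are all conjugate to constant Diophantine vector fields on tori.

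That conjecture is known on tori \cite{CC}, more generally when the first Betti number is $n$ \cite{RH}, for homogeneous flows \cite{FFR}, and in dimension three \cite{Fo,Ko,Ma}. Much less is known about complex vector fields. Hounie \cite{H82} settled the case of compact surfaces. In higher dimension the literature concentrates on fields of tube type, $\partial_t+\sum_j c_j(t)\partial_{x_j}$, which can be treated by partial Fourier series \cite{H79,BDG}. For these fields, and for the operators $D_t+(a+ib)(t)P(D_x)$ studied by de \'Avila Silva, Gonzalez, Kirilov and de Medeira \cite{AGKM}, the answer involves a Diophantine condition and a sign condition. We know of no classification for general coefficients, even on $\T^3$.

We show that the same two conditions govern all vector fields on tori and on $3$-manifolds. A \emph{one-dimensional orbit} of $L$ is a unit speed curve $\R\to M$ along which $L$ is a complex multiple of the velocity. We say that $L$ is \emph{subordinate} to a two-dimensional foliation $\F$ if
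\begin{itemize}
\item $L$ has no zeros and no one-dimensional orbits;
\item $X$ and $Y$ are tangent to $\F$, and $X\wedge Y\geqslant0$ for an orientation of $T\F$.
\end{itemize}

Our main result holds in every dimension (Theorem \ref{main}). A two-sided globally hypoelliptic $L$ is either a multiple of a real vector field, or it is subordinate to the orbit foliation of two commuting, volume preserving vector fields $X_0$, $Y_0$. In the second case $L$ is proportional to a pull-back of $X_0+iY_0$, and the range of $X_0+iY_0$ consists of all smooth functions with zero mean.

On $\T^n$ this gives a necessary and sufficient condition (Theorem \ref{torus}). Up to a diffeomorphism, the two-sided globally hypoelliptic vector fields are the nowhere vanishing multiples of constant real Diophantine fields, and the fields subordinate to a linear Diophantine foliation of dimension two.

In dimension three we obtain the full list (Theorem \ref{three}). Besides the fields on $\T^3$, it contains only the fields subordinate to the Diophantine foliations by cylinders of the Heisenberg nilmanifolds. If $L$ has no zeros and no one-dimensional orbits, for instance if $X$ and $Y$ are everywhere independent, the global hypoellipticity of $L$ alone gives the same conclusion (Theorem \ref{oneside}). We do not know whether the hypothesis on $\tL$ can be removed in general. The conjecture for real vector fields in dimension $n\geqslant4$ is not settled here.

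Section \ref{s:models} presents the models. In Section \ref{s:variable} we treat one-dimensional orbits and reduce the remaining case to the operator $\db$ along a foliation by Riemann surfaces. That reduction is a global form of H\"ormander's description of two-dimensional bicharacteristics \cite[Section 26.5]{Ho}. The main work is in Section \ref{s:volume}. For a real field, an invariant volume comes from the existence of an invariant measure, and this argument has no complex counterpart. Instead we use leafwise meromorphic functions to construct an affine structure on the leaves. We then exclude hyperbolic leaves by zooming in at a point of differentiability of a boundary map, as in the rigidity arguments of Mostow and Tukia. Section \ref{s:class} contains the classifications.

Globally hypoelliptic systems on nilmanifolds are studied in \cite{CR,Da}, and the leafwise operator $\db$ of linear foliations in \cite{ES,Gh}.

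\section{The model vector fields}\label{s:models}

Let $\N=\N(L)$ be the space of smooth complex $n$-forms $\Omega$ with $\mathcal L_L\Omega=0$.

\begin{lemma}\label{crit}
Suppose that some $\Omega\in\N$ vanishes nowhere. Then $L$ is globally hypoelliptic if and only if $\tL$ is. If moreover
\begin{equation}\label{range}
LC^\infty(M)=\Big\{f\in C^\infty(M):\ \int f\Omega=0\Big\},
\end{equation}
then $L$ is two-sided globally hypoelliptic and its kernel consists of the constants.
\end{lemma}

\begin{proof}
The first claim follows from $\tL(u\Omega)=-(Lu)\Omega$. Assume \eqref{range}. If $Lu=0$, the current $u\Omega$ annihilates $LC^\infty(M)$, so it is a constant multiple of $\Omega$. If $Lu=f$ is smooth, then $\int f\Omega=0$. Hence $f=Lv$ with $v$ smooth, and $u-v$ is constant.
\end{proof}

We call $L$ \emph{cohomology-free} if \eqref{range} holds with $\Omega$ a real invariant volume form. For real vector fields this is Katok's notion.

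\begin{lemma}\label{h1}
Let $X_0,Y_0$ be commuting real vector fields such that $L_0=X_0+iY_0$ is cohomology-free. If $a_1,a_2$ are real smooth functions with zero mean and $X_0a_2=Y_0a_1$, there is a real smooth $u$ with $X_0u=a_1$ and $Y_0u=a_2$.
\end{lemma}

\begin{proof}
Solve $L_0u=a_1+ia_2$. Then $L_0(X_0u-a_1)=i(X_0a_2-Y_0a_1)=0$. So $X_0u-a_1$ is a constant, and it has zero mean. Hence $X_0u=a_1$ and $Y_0u=a_2$. Now take real parts.
\end{proof}

A vector $\gamma\in\C^d$ is \emph{Diophantine} if $|k\cdot\gamma|\geqslant C|k|^{-N}$ for some $C,N>0$ and all $k\in\Z^d\setminus\{0\}$. By Fourier series, the constant vector field $\gamma\cdot\partial$ on $\T^d$ is cohomology-free exactly in this case \cite{GW1}.

\begin{definition}\label{dio}
A two-dimensional foliation is a \emph{Diophantine model} if it has one of the following forms.
\begin{itemize}
\item[(T)] $M=\T^n$, and the leaves are parallel to the plane spanned by independent vectors $\alpha,\beta\in\R^n$, where $\alpha+i\beta$ is Diophantine.
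\item[(N)] $M\to\T^{n-1}$ is a principal circle bundle, and the leaves are the preimages of the orbits of $\alpha\cdot\partial$, where $\alpha\in\R^{n-1}$ is Diophantine.
\end{itemize}
\end{definition}

\begin{proposition}\label{model}
A Diophantine model is spanned by commuting vector fields $X_0,Y_0$ such that $X_0+iY_0$ is cohomology-free.
\end{proposition}

\begin{proof}
Case (T) is clear. In case (N), choose a principal connection. Let $X_0$ be the horizontal lift of $\alpha\cdot\partial$, with flow $\phi_s$, and let $Y_0$ generate the circle action. These fields commute and preserve the natural volume.

The flow $\phi_s$ changes the horizontal lift of a constant field by a multiple of $Y_0$. The coefficient is a function on $\T^{n-1}$ all of whose derivatives are $O(|s|)$. Hence $\|f\circ\phi_s\|_{C^r}\leqslant C_r(1+|s|)^r\|f\|_{C^r}$.

Write $f=\sum f_k$ with $Y_0f_k=ikf_k$. On the $k$-th component the equation is $(X_0-k)u_k=f_k$. For $k>0$ it is solved by $u_k=-\int_0^\infty e^{-ks}f_k\circ\phi_s\,ds$, and for $k<0$ we use the backward flow. Thus $\|u_k\|_{C^r}\leqslant C_r\|f_k\|_{C^r}$, which decays rapidly in $k$. For $k=0$ we have a Diophantine equation on $\T^{n-1}$, solvable when $f$ has zero mean.
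\end{proof}

\begin{example}
The Heisenberg nilmanifolds are the nontrivial principal circle bundles over $\T^2$. By Proposition \ref{model} they carry two-sided globally hypoelliptic vector fields. So for complex fields the torus is not the only possible manifold.
\end{example}

\section{The variable coefficient vector fields}\label{s:variable}

\subsection{Necessary conditions}

Let $p$ be the principal symbol of $L$. Condition $(P)$ of Nirenberg and Treves says that, for every nonvanishing $q$, the function $\Im(qp)$ does not change sign along null bicharacteristics of $\Re(qp)$. We also consider the condition
\begin{equation}\tag{F}
\dim\N<\infty\quad\text{and}\quad LC^\infty(M)=\Big\{f:\ \int f\Omega=0\ \text{ for all }\Omega\in\N\Big\}.
\end{equation}

\begin{lemma}\label{basic}
If $L$ is globally hypoelliptic, its kernel consists of the constants and $L$ satisfies $(P)$. If $L$ is two-sided globally hypoelliptic, it has no zeros and satisfies {\rm(F)}.
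\end{lemma}

\begin{proof}
The Fr\'echet space $\{u\in L^2: Lu\in C^\infty\}$ equals $C^\infty(M)$. So for each $k$ there is $k'$ with $\|u\|_k\leqslant C(\|Lu\|_{k'}+\|u\|_0)$ in Sobolev norms. By Rellich's theorem the kernel is finite dimensional, and the last term can be dropped on a complement of it. The kernel is an algebra and $M$ is connected, so the kernel is $\C$.

It follows that $LC^\infty(M)$ is closed, and that $\tL U=w$ has a distribution solution for all smooth $w$ with zero integral. Such solvability implies $(P)$ \cite[Corollary 26.4.8]{Ho}.

If $\tL$ is globally hypoelliptic too, its kernel is $\N$ and is finite dimensional for the same reason. This gives (F). At a zero of $L$, the Dirac mass would lie in that kernel.
\end{proof}

We will often use the following consequence of (F).
\begin{equation}\label{loc}
\begin{minipage}{0.85\textwidth}
If no nonzero element of $\N$ is supported in the compact set $A$, then every smooth $f$ agrees near $A$ with some $Lu$, $u\in C^\infty(M)$.
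\end{minipage}
\end{equation}
Indeed, the map $C_c^\infty(M\setminus A)\to\N^*$ is then onto, so $f$ can be corrected away from $A$.

\subsection{One-dimensional orbits}

Suppose that $L$ has no zeros. An \emph{arc} is a regular curve along which $L$ is a complex multiple of the velocity. Given a real function $t$ with $Lt\neq0$, we divide $L$ by $Lt$ and rectify the real part. Up to a factor, this gives the local form
\begin{equation}\label{local}
L=\partial_t+i\sum_{j=1}^{n-1}b_j(t,x)\partial_{x_j},\qquad b_j\ \text{real}.
\end{equation}
In these coordinates the arcs are the segments of $t$-lines on which $b=0$. Hence the closure and the boundary of a union of one-dimensional orbits are again such unions.

\begin{proposition}\label{real}
Suppose that $L$ has no zeros, satisfies {\rm(F)}, and has a one-dimensional orbit. Then $L=gX_0$, where $g$ vanishes nowhere and $X_0$ is a real cohomology-free vector field with dense orbits.
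\end{proposition}

\begin{proof}
Let $A$ be a nonempty compact union of one-dimensional orbits. We claim that $A$ supports a nonzero element of $\N$. Suppose not, and let $G=\langle L,L\rangle$, where the Riemannian metric is extended bilinearly. Along an orbit $\gamma$ in $A$ we have $L=g(s)\gamma'(s)$ and $G=g^2\neq0$. By \eqref{loc} we can solve $Lu=LG/(2G)$ near $A$. Then $(u\circ\gamma)'=g'/g$, so $g=c\,e^{u\circ\gamma}$ with $c\neq0$. Next solve $Lv=e^u$ near $A$. Then $(v\circ\gamma)'=1/c$, which is impossible because $v$ is bounded.

So every such $A$ has interior points. The boundary of $A$ has none, so it is empty and $A=M$. Thus every point lies on a dense one-dimensional orbit, and $\N\neq0$.

In \eqref{local} we now have $b\equiv0$, and $i_L\Omega=H(x)\,dx$ for $\Omega\in\N$. If $\Omega\neq0$, its zero set is a union of orbits, hence empty. In particular $\dim\N=1$. The function $(H/|H|)^2$ is globally defined and constant along orbits, so it is constant. We may therefore assume that the closed form $i_L\Omega$ is real. It equals $i_{X_0}\mu$ for a volume form $\mu$ and a real field $X_0$. Then $L=gX_0$ and $g\Omega=\mu$, and (F) says that $X_0$ is cohomology-free.
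\end{proof}

\subsection{Reduction to normal form}

A \emph{foliation by Riemann surfaces} on an oriented manifold $M'$ is given by positively oriented charts $(Z,y)\in\C\times\R^{n-2}$. The transitions are smooth and have the form $(Z'(Z,y),y'(y))$, with $Z'$ holomorphic in $Z$. The operator $\db$ maps $C^\infty(M')$ to leafwise $(0,1)$-forms. Let $\N'$ be the space of smooth $(n-1)$-forms that are locally $H(Z,y)\,dZ\wedge dy$, with $H$ holomorphic in $Z$ and $dy=dy_1\wedge\dots\wedge dy_{n-2}$. The analogue of (F) is
\begin{equation}\tag{F$'$}
\dim\N'<\infty\quad\text{and}\quad \db C^\infty(M')=\Big\{f:\ \int f\wedge\sigma=0\ \text{ for all }\sigma\in\N'\Big\}.
\end{equation}

\begin{proposition}\label{collapse}
Suppose that $L$ has no zeros and no one-dimensional orbits, and that it satisfies $(P)$ or is subordinate to a foliation. Then $L$ is subordinate to a foliation $\F$ with trivial tangent bundle. There are a closed manifold $M'$, foliated by Riemann surfaces, and a smooth surjection $\pi:M\to M'$ with the following properties.
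\begin{itemize}
\item[i)] The fibers of $\pi$ are points or compact arcs. The map $\pi$ sends leaves to leaves and $L$ to vectors of type $(0,1)$. It is a local diffeomorphism where $X\wedge Y\neq0$.
\item[ii)] Some diffeomorphism $M\to M'$ sends each leaf $\Lambda$ onto $\pi(\Lambda)$.
\item[iii)] The relation $i_L\Omega=\pi^*\sigma$ identifies $\N$ with $\N'$, and $\Omega$ has a zero if and only if $\sigma$ does. Conditions {\rm(F)} and {\rm(F$'$)} are equivalent.
\end{itemize}
\end{proposition}

\begin{proof}
The lengths of the arcs are bounded, since otherwise a limit of arcs would be a one-dimensional orbit. So $M$ is partitioned into \emph{classes}: the maximal arcs, which are compact embedded intervals, and the remaining points.

\smallskip
\noindent\textit{First integrals.}
Fix a class $I$. We can obtain \eqref{local} in a box around all of $I$, with $I\subset\{x=0\}$. By maximality, $b(t_*,0)\neq0$ for some $t_*$. Condition $(P)$ says that $t\mapsto b(t,x)\cdot\xi$ never changes sign. Hence $b(t,x)$ is a nonnegative multiple of $b(t_*,x)$ for small $x$. Rectifying the latter field, we get
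\[
L=\partial_t+i\,b(t,x,y)\,\partial_x,\qquad b\geqslant0,\quad x\in\R,\quad y\in\R^{n-2}.
\]
The same form is immediate if $L$ is subordinate to a foliation.

We use H\"ormander's semiglobal existence theorem \cite[Section 26.11]{Ho}. It applies to an operator satisfying $(P)$ and a compact set $K$ over which no characteristic point is trapped. It gives smooth solutions near $K$ for all smooth data orthogonal to a finite dimensional space of smooth functions supported in $K$. We take $K=I$. The bicharacteristics of $\partial_t$ leave $I$ in both directions, and $I$ has empty interior. Therefore
\begin{equation}\label{semi}
Lv=f\ \text{ has a smooth solution near $I$ for every smooth $f$.}
\end{equation}

Solve $Lw=-ib_x$. If $I$ is not a point, then $b=b_x=0$ on $I$, so in all cases we may assume that $w=0$ on $I$. The form $e^w(b\,dt+i\,dx)$ is closed on each slice $y=\text{const}$. Let $Z$ be a primitive that is smooth in $y$ and vanishes on $I$. Then $LZ=0$, and $Z_x=i$ on $I$. Taking $\Im Z$ as the new coordinate $x$, we have near $I$
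\[
Z=\varphi(t,x,y)+ix,\qquad \varphi_t\geqslant0,
\]
and $L$ is proportional to $(\varphi_x+i)\partial_t-\varphi_t\partial_x$. The arcs are the $t$-segments on which $\varphi$ is constant. By maximality, $\varphi(t,0,0)$ is negative before $I$ and positive after $I$. So $I$ has arbitrarily small neighborhoods $V$ on which $\Phi=(Z,y)$ is a proper map onto the product of a disc and a ball, and the fibers of $\Phi$ are classes. We choose $y$ so that $(t,x,y)$ is positively oriented.

\smallskip
\noindent\textit{Solutions descend.}
Let $h$ be a smooth solution of $Lh=0$ on $\Phi^{-1}(U)$, with $U$ open. It is constant on arcs, so $h=H\circ\Phi$ with $H$ continuous. On each slice we have $dh\wedge dZ=0$. Since $\varphi$ is monotone in $t$, we may change variables, and for every test function $\psi$
\[
\int H\,d\psi\wedge dZ=\int h\,d(\psi\circ Z)\wedge dZ=0 .
\]
Thus $H$ is holomorphic in $Z$. If $\varrho$ is a radial bump function with integral one, then
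\[
H(\zeta,y)=\iint h\,\varrho(Z-\zeta)\,\varphi_t\,dt\,dx .
\]
Hence $H$ is smooth.

Let $M'$ be the space of classes and $\pi$ the quotient map. The space $M'$ is compact and Hausdorff, and the maps $\Phi$ give charts. By the previous paragraph the transitions are smooth and holomorphic in $Z$. The real functions $y'$ are then locally independent of $Z$. So $M'$ is foliated by Riemann surfaces, the functions $y$ define $\F$, and i) holds. The map $\pi$ has degree one. If $J$ is any positive complex structure on $T\F$, then $X-JY$ has no zeros, because $X\wedge Y\geqslant0$ and $L\neq0$. So $T\F$ is trivial.

\smallskip
\noindent\textit{Proof of} ii).
Take finitely many charts $V_j$ and a partition of unity $\chi_j$ on $M'$. Using a metric on the leaves of $M'$, set
\[
\Xi=\sum_jt_j\,\Big(\chi_j\,\frac{\partial}{\partial\Re Z_j}\Big)\circ\pi,\qquad \pi_\epsilon=\exp_\pi(\epsilon\,\Xi).
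\]
The leafwise Jacobian of $\pi_\epsilon$ is $J_0+\epsilon J_1+O(\epsilon^2)$, with $J_0\geqslant0$. Where $J_0=0$ we have $\partial_t\pi=0$, and therefore $J_1=\det(\partial_t\Xi,\partial_x\pi)$. At such a point $\partial_t$ acts only on the factors $t_j$. Computing the $j$-th term in the $j$-th chart, we see that it is a positive multiple of $\chi_j$. Hence $J_1>0$ on $\{J_0=0\}$. By compactness, $\pi_\epsilon$ is a local diffeomorphism for small $\epsilon>0$. It has degree one, so it is a diffeomorphism.

\smallskip
\noindent\textit{Proof of} iii).
Locally $i_L\Omega=h\,dZ\wedge dy$, and this form is closed exactly when $Lh=0$. Since solutions descend, this identifies $\N$ with $\N'$.

For a $(0,1)$-form $f$ on $M'$ put $f^\sharp=(\pi^*f)(L)$. Then $L(u\circ\pi)=(\db u)^\sharp$ and $\int f^\sharp\Omega=\int f\wedge\sigma$. It remains to show that $f\mapsto f^\sharp$ induces an isomorphism of cokernels.

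Suppose that $f^\sharp=Lu$. Locally $f=\db v$, and $u-v\circ\pi$ descends. So $u=u'\circ\pi$ with $u'$ smooth, and $\db u'=f$. Conversely, let $g\in C^\infty(M)$. By \eqref{semi} we can choose the $V_j$ so that $Lv_j=g$ on $V_j$. Put $v=\sum(\chi_j\circ\pi)v_j$. On $V_k$ we have $Lv-g=\sum_j(v_j-v_k)(\db\chi_j)^\sharp$. The functions $v_j-v_k$ descend, so $Lv-g$ has the form $f^\sharp$.
\end{proof}

\section{Invariant volumes}\label{s:volume}

\begin{theorem}\label{main}
Let $L$ be two-sided globally hypoelliptic. Then $\N$ is spanned by a nowhere vanishing form $\Omega$, identity \eqref{range} holds, and one of the following occurs.
\begin{itemize}
\item[i)] $L=gX_0$, where $g$ vanishes nowhere and $X_0$ is a real cohomology-free vector field.
\item[ii)] There is a locally free action of $\R^2$ on $M$ with dense orbits, whose generators $X_0,Y_0$ are such that $L_0=X_0+iY_0$ is cohomology-free. The field $L$ is subordinate to the orbit foliation. There is a smooth surjection $\pi:M\to M$, preserving each orbit, whose fibers are points or arcs and which satisfies $d\pi(L)\in\C L_0$.
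\end{itemize}
If $X$ and $Y$ are everywhere independent, one can take $\pi=\mathrm{id}$ in {\rm ii)}.
\end{theorem}

By Lemma \ref{basic} and Propositions \ref{real} and \ref{collapse}, it remains to study $M'$. In Subsections \ref{ss:affine}--\ref{ss:parabolic} we assume only that $M'$ is a closed connected manifold foliated by Riemann surfaces, that the foliation has trivial tangent bundle, and that (F$'$) holds. The analogue of \eqref{loc} holds for $\db$, with the same proof.

\subsection{An affine structure on the leaves}\label{ss:affine}

\begin{lemma}\label{nozero}
Every leaf is dense, and $\N'$ is spanned by a nowhere vanishing form $\sigma$.
\end{lemma}

\begin{proof}
Let $A$ be a nonempty closed union of leaves, and suppose that it supports no nonzero element of $\N'$. Let $\omega_0$ be a nowhere vanishing leafwise $(1,0)$-form, and write $\db\omega_0=f\wedge\omega_0$. Solve $\db u=f$ near $A$. Then $\omega=e^{-u}\omega_0$ is holomorphic on the leaves in $A$. Next solve $\db v=\bar\omega$ near $A$. The function $v$ is harmonic on these leaves. By the maximum principle it is constant on a minimal subset of $A$. This contradicts $\omega\neq0$.

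So every such $A$ has interior points. As before, its boundary must be empty. Hence all leaves are dense and $\N'\neq0$.

Let $\sigma\in\N'$ be nonzero. It does not vanish identically on any plaque, since that leaf is dense. Suppose that $\sigma=H\,dZ\wedge dy$ in a chart and that $H(0,0)=0$. Choose $r>0$ and a ball $B$ around $0$ such that $H\neq0$ on $\{r/2\leqslant|Z|\leqslant r\}\times B$. By the argument principle, $H(\cdot,y)$ has a zero in $\{|Z|<r/2\}$ for every $y\in B$. Let $\chi\in C_c^\infty(\{|Z|<r\})$ equal $1$ near $\{|Z|\leqslant r/2\}$.

For $\varrho\in C_c^\infty(B)$ the form $\varrho\,\db\chi/H$ is smooth on $M'$. For $\varrho$ in a subspace of finite codimension it equals $\db v_\varrho$, and we can choose $v_\varrho$ linear in $\varrho$. Then
\[
\sigma_\varrho=\chi\varrho\,dZ\wedge dy-v_\varrho\,\sigma
\]
belongs to $\N'$. At the zeros of $H$ in $\{|Z|<r/2\}$ it equals $\varrho(y)\,dZ\wedge dy$. So $\varrho\mapsto\sigma_\varrho$ is injective, which contradicts $\dim\N'<\infty$. Thus nonzero elements of $\N'$ have no zeros, and so $\dim\N'=1$.
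\end{proof}

Replacing $Z$ by a primitive $F$ of $H\,dZ$, we obtain charts in which $\sigma=dF\wedge dy$. Their transitions are
\[
F'=F/J(y)+c(y),\qquad J=\det(\partial y'/\partial y)>0 .
\]
Fix a positive transverse volume form, written locally as $\tau\,dy$. Then $\tau'=\tau/J$. Let $dA$ be Lebesgue measure in the variable $F$. The following objects are globally defined:
\[
W=\tau\,\partial_{\bar F},\qquad \mu=\tau^{-1}dA\,dy,\qquad\text{and the leafwise metric }\ |dF|/\tau .
\]
Both $W$ and $\overline W$ preserve $\mu$. Condition (F$'$) says that
\begin{equation}\label{CF}
WC^\infty(M')=\Big\{f:\ \int f\mu=0\Big\}.
\end{equation}

The function $W\log\tau=\partial_{\bar F}\tau$ is also globally defined. Let $\kappa$ be its mean with respect to $\mu$. By \eqref{CF} there is $u_0\in C^\infty(M')$ with
\begin{equation}\label{kappa}
\partial_{\bar F}(\log\tau-u_0)=\kappa/\tau .
\end{equation}
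Our goal is to prove that $\kappa=0$.

On the universal cover of a leaf, $F$ and $\tau$ continue to global functions. They are unique up to a common positive factor and an additive constant in $F$. The function $\tau$ is uniformly Lipschitz for the Euclidean metric $|dF|$. Multiplying $\sigma$ by a constant of modulus one rotates $F$, and we use this freely.

\subsection{Hyperbolic leaves}\label{ss:hyperbolic}

\begin{lemma}\label{hyp}
Some leaf is not hyperbolic.
\end{lemma}

\begin{proof}
Suppose that all leaves are hyperbolic. Let $\Delta_0$ be the Euclidean Laplacian in $F$, and let $\Delta=\tau^2\Delta_0$. Write the Poincar\'e metric as $\rho|dF|$, so that $\Delta_0\log\rho=\rho^2$. By Candel's theorem \cite{Ca}, this metric and its leafwise derivatives are continuous on $M'$. Thus $\log(\rho\tau)$ is a bounded function on $M'$ with bounded leafwise derivatives.

\smallskip
\noindent\textit{Step 1: some leaf is covered by a half-plane.}
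By Garnett's theorem \cite{Ga} there is a harmonic probability measure $m$. Locally $m=h\,\tau^{-2}dA\,d\lambda(y)$, where $h(\cdot,y)$ is positive and harmonic. On almost every leaf, $h$ continues to a positive harmonic function on the universal cover, unique up to a factor. Integration by parts in charts gives
\begin{equation}\label{harm}
\int\Delta v\,dm=0
\end{equation}
for every bounded measurable $v$ with bounded leafwise derivatives up to order two.

The leaves on which $h$ is constant form a null set. Otherwise we restrict $m$ to them. Then $\int\Delta\log\tau\,dm=0$, because $(\Delta_0\log\tau)\,dA$ is the leafwise differential of the global form $*\,d\log\tau$. Now \eqref{harm} with $v=\log(\rho\tau)$ gives $\int(\rho\tau)^2dm=0$, which is absurd.

The measure $(\overline W\log h)\,m$ is globally defined, and locally it equals $\tau^{-1}\partial_Fh\,dA\,d\lambda$. It annihilates $WC^\infty(M')$, since $\partial_Fh$ is holomorphic. By \eqref{CF} it equals $c\mu$ for a constant $c$. This means that $\partial_Fh\,d\lambda=c\,dy$. We have just seen that $c\neq0$, and we may assume that $c>0$. So on almost every leaf $h$ is a positive multiple of $\Re F-x_0$, for some $x_0\in\R$, and $F$ maps the universal cover into the half-plane $\{\Re F>x_0\}$.

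Put $\rho_1=1/(\Re F-x_0)$. The Schwarz lemma gives $\rho_1\leqslant\rho$. The function $w=\log(\rho_1/\rho)\leqslant0$ is defined $m$-almost everywhere on $M'$. It has bounded leafwise derivatives of orders one and two, and $\Delta_0w=\rho_1^2-\rho^2\leqslant0$. Applying \eqref{harm} to $e^{\epsilon w}$, we get
\[
\int e^{\epsilon w}\big(\Delta w+\epsilon|\nabla w|^2\big)\,dm=0 .
\]
Letting $\epsilon\to0$, we find that $\rho_1=\rho$ on almost every leaf. On such a leaf $F$ is an isometry of the universal cover onto the half-plane. So there is a covering $\iota$ of a leaf by $\HH=\{\Re F>0\}$ which in our charts has the form $F\mapsto aF+a'$ with $a>0$. We call such a covering \emph{affine}. Deck transformations of an affine covering fix $\infty$.

\smallskip
\noindent\textit{Step 2: zooming in at the boundary.}
Let $\phi\in C^\infty(M')$. By \eqref{CF} there is a smooth $u$ with $Wu=\overline W\phi$. The form $(u\circ\iota)\,dF+(\phi\circ\iota)\,d\bar F$ is closed and bounded on $\HH$. Its primitive $\psi$ is Lipschitz on $\overline\HH$, and $\partial_{\bar F}\psi=\phi\circ\iota$.

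Let $\phi$ run through a countable dense subset of $C^0(M')$ consisting of smooth functions. Choose $s_0\in\R$ at which all the corresponding functions $s\mapsto\psi(is)$ are differentiable, and set
\[
\iota_\epsilon(F)=\iota(is_0+\epsilon F),\qquad \psi_\epsilon(F)=\frac{\psi(is_0+\epsilon F)-\psi(is_0)}{\epsilon}.
\]
The maps $\iota_\epsilon$ are local isometries for the Poincar\'e metrics. Along a sequence $\epsilon\to0$ they converge to an affine covering $\iota_0$ of some leaf. Along a subsequence, each family $\psi_\epsilon$ converges to a Lipschitz function $\psi_0$ on $\overline\HH$ with $\partial_{\bar F}\psi_0=\phi\circ\iota_0$. By the choice of $s_0$, the function $\psi_0$ agrees on $\partial\HH$ with a constant multiple of $F$. Subtracting this multiple and using Stokes' theorem, we obtain
\[
\int_\HH(\phi\circ\iota_0)\,g\,dA=0,\qquad g(F)=(F-is_1+\delta)^{-3},
\]
for all $s_1\in\R$ and $\delta>0$. Therefore the finite measure $(\iota_0)_*(g\,dA)$ is zero.

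The deck group of $\iota_0$ is discrete and fixes $\infty$, so it has at most two limit points. Hence $\iota_0$ is injective on a half-disc $U$ centered at some boundary point $is_1$. The total variation of $(\iota_0)_*(g\,dA)$ is at least $\int_U|g|\,dA-\int_{\HH\setminus U}|g|\,dA$. This tends to infinity as $\delta\to0$, a contradiction.
\end{proof}

\subsection{Parabolic leaves}\label{ss:parabolic}

\begin{lemma}\label{par}
We have $\kappa=0$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $\kappa>0$.

\smallskip
\noindent\textit{Step 1: a special leaf.}
No leaf is a sphere, since $F$ is a nonconstant holomorphic function on its universal cover. So by Lemma \ref{hyp} some leaf is covered by $\C$. Brody's reparametrization lemma \cite{Br} and Hurwitz's theorem give a holomorphic immersion $\iota$ of $\C$ into a leaf $\Lambda$, with bounded derivative.

Regard $F$ and $\tau$ as functions of $z\in\C$. Then $|F'|\leqslant C\tau$, and $\log\tau$ has bounded gradient. Hence $\log|F'|\leqslant C(1+|z|)$, and so $F'=e^{az+a'}$.

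If $a=0$, then $F$ identifies the domain of $\iota$ with the plane. If $a\neq0$, then after adding a constant $F$ identifies it with the universal cover of $\C\setminus\{0\}$, and $\tau\geqslant c|F|$. In that case the Lipschitz function $\tau$ has a limit as $F\to0$. If the limit is positive, the set $\{|F|<\epsilon\}$ is mapped into one plaque for small $\epsilon$. Then $\iota$ is a function of $F$ that extends across $0$, and we are back to the plane. If the limit is zero, then $\tau\leqslant C|F|$.

In both remaining cases the metric $|dF|/\tau$ is complete, so we have a covering of $\Lambda$. Thus the universal cover $\tilde\Lambda$ is either the whole $F$-plane, or the universal cover of $\{F\neq0\}$ with $\tau\geqslant c|F|$.

\smallskip
\noindent\textit{Step 2: an upper bound.}
We claim that
\begin{equation}\label{carl}
\int_E\frac{dA}{\tau}\leqslant CR
\end{equation}
whenever $F$ maps the measurable set $E\subset\tilde\Lambda$ injectively into a disc $D_R$ of radius $R$. In the second case this follows from $\tau\geqslant c|F|$.

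In the first case it is trivial if $\tau\geqslant R$ on the concentric disc $D_{2R}$. Otherwise $\tau\leqslant CR$ on $D_{2R}$, and there $|\log(\tau/R)-u_0|\leqslant C(R/\tau)^{1/2}$. Let $\chi$ be supported in $D_{2R}$, with $\chi=1$ on $D_R$ and $|\nabla\chi|\leqslant 2/R$. Multiply \eqref{kappa} by $\chi^2$ and integrate by parts:
\[
\kappa\int\frac{\chi^2}{\tau}\,dA\leqslant\frac CR\int|\chi|\Big(\frac R\tau\Big)^{1/2}dA\leqslant CR^{1/2}\Big(\int\frac{\chi^2}{\tau}\,dA\Big)^{1/2}.
\]
This proves \eqref{carl}.

\smallskip
\noindent\textit{Step 3: a lower bound.}
The real field $-2\Re W=-\tau\,\partial/\partial\Re F$ preserves $\mu$, and its orbits develop onto horizontal lines. The derivative of $\log\tau$ along it has mean $-2\kappa<0$. By Birkhoff's theorem, $\tau$ decays exponentially along the forward orbits of a set of points of positive measure. These orbits have finite Euclidean length.

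By Fubini's theorem there are a vertical segment $\gamma$ in a chart, a subset $G\subset\gamma$ of length $\delta>0$, and a number $R$, such that the forward orbits starting in $G$ have Euclidean length at most $R$. Here lengths are measured in the units of that chart.

Fix $N>0$. Since $\Lambda$ is dense, it contains copies of $\gamma$, with the same coordinate $F$, arbitrarily close to $\gamma$. For a sufficiently close copy, the orbits of the points corresponding to $G$ have Euclidean length at most $R+1$ up to time $N$. Lift this copy to $\tilde\Lambda$, and let $E$ be the union of these orbit segments. Then $F$ maps $E$ injectively into a disc whose radius does not depend on $N$. On the other hand $\int_EdA/\tau=N\delta$. For large $N$ this contradicts \eqref{carl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $L$ has a one-dimensional orbit, Proposition \ref{real} gives i) and the claims about $\N$. Otherwise we apply Proposition \ref{collapse}, and Lemma \ref{nozero} gives the claims about $\N$.

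By Lemma \ref{par} and \eqref{kappa}, the function $\log\tau-u_0$ is holomorphic on plaques. So $\Im u_0$ is leafwise harmonic. It is constant, by the maximum principle and the density of the leaves. Hence $\tau e^{-\Re u_0}$ is constant on plaques, and we take it as the new $\tau$. Then the real and imaginary parts $X_0,Y_0$ of $W$ commute and preserve $\mu$, and $W$ is cohomology-free by \eqref{CF}.

Finally we identify $M'$ with $M$ by Proposition \ref{collapse} ii). If $X$ and $Y$ are everywhere independent, $\pi$ is itself a diffeomorphism and we use it instead.
\end{proof}

The next argument is that of F. and J. Rodriguez Hertz \cite{RH} for real fields. In case i) of Theorem \ref{main} we put $Y_0=0$.

\begin{corollary}\label{albanese}
If $M$ carries a two-sided globally hypoelliptic vector field, then $M$ fibers over the torus of dimension $b_1=\dim H^1(M,\R)$, and $X_0,Y_0$ project to constant vector fields. In particular $b_1\leqslant n$, and if $b_1=n$ the fibration is a diffeomorphism.
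\end{corollary}

\begin{proof}
By Lemma \ref{h1}, every class in $H^1(M,\R)$ contains a closed form with constant values on $X_0$ and $Y_0$. This form is invariant under both flows. Since the orbits are dense, it is unique, and it has no zeros unless the class is zero. So the forms representing a basis of $H^1(M,\Z)$ are pointwise independent, and integrating them gives a submersion onto $\T^{b_1}$. It is surjective on fundamental groups, so its fibers are connected.
\end{proof}

\section{Tori and three-manifolds}\label{s:class}

\subsection{Sufficient conditions}

\begin{theorem}\label{suff}
Every vector field subordinate to a Diophantine model is two-sided globally hypoelliptic.
\end{theorem}

\begin{proof}
By Proposition \ref{collapse}, $M'$ is the model with some smooth complex structure on its leaves. Choose a compatible leafwise metric. The foliation is defined by independent closed real forms $\theta_1,\dots,\theta_{n-2}$, so it is Riemannian.

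Let $d$ denote the leafwise differential. The Hodge theorem of \'Alvarez L\'opez and Kordyukov \cite{AK} holds for any smooth leafwise metric on a Riemannian foliation of a closed manifold. It decomposes the smooth real leafwise $1$-forms as
\[
\mathcal H\oplus\overline{dC^\infty}\oplus*\,\overline{dC^\infty}.
\]
Here $\mathcal H$ is the space of closed and coclosed forms, and the closed forms make up the first two summands.

By Proposition \ref{model} and Lemma \ref{h1}, a closed leafwise form is exact if and only if its values on $X_0$ and $Y_0$ have zero mean. So $dC^\infty$ is closed and $\dim_\R\mathcal H=2$. Taking $(0,1)$-parts, we see that the range of $\db$ has complex codimension at most one. Taking $(1,0)$-parts, we get a nonzero leafwise holomorphic form $\omega$.

The form $\omega\wedge\theta_1\wedge\dots\wedge\theta_{n-2}$ is a nonzero element of $\N'$, and $\N'$ annihilates the range of $\db$. Hence (F$'$) holds with $\dim\N'=1$. By Lemma \ref{nozero} this form has no zeros. Proposition \ref{collapse} iii) and Lemma \ref{crit} finish the proof.
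\end{proof}

\subsection{Vector fields on the torus}

\begin{theorem}\label{torus}
A complex vector field $L$ on $\T^n$ is two-sided globally hypoelliptic if and only if, after a diffeomorphism of $\T^n$, one of the following occurs.
\begin{itemize}
\item[i)] $L=g\,(\alpha\cdot\partial)$, where $g$ vanishes nowhere and $\alpha\in\R^n$ is Diophantine.
\item[ii)] $L$ is subordinate to a Diophantine model of type {\rm(T)}.
\end{itemize}
If $X$ and $Y$ are everywhere independent, this happens if and only if $L$ is conjugate to a nowhere vanishing multiple of a constant Diophantine vector field.
\end{theorem}

\begin{proof}
\textit{Sufficiency.} Nowhere vanishing factors do not affect either side of global hypoellipticity. So we may apply Lemma \ref{crit} in case i) and Theorem \ref{suff} in case ii).

\textit{Necessity.} By Theorem \ref{main} and Corollary \ref{albanese}, the field $X_0+iY_0$ is constant after a diffeomorphism. It is cohomology-free, hence Diophantine. The last statement follows from the last statement of Theorem \ref{main}.
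\end{proof}

\begin{example}\label{ex}
Let $\alpha,\beta\in\R^n$ be independent, and suppose that the flow of $\alpha\cdot\partial$ is minimal. Let $b\not\equiv0$ be any real smooth function on $\T^n$. Then
\[
L=\alpha\cdot\partial+i\,b(x)\,\beta\cdot\partial
\]
is globally hypoelliptic if and only if $b$ does not change sign and $\alpha+i\beta$ is Diophantine.

Sufficiency is Theorem \ref{suff}. The sign condition is necessary by $(P)$. If $\alpha+i\beta$ is not Diophantine, there are distinct $k_j\in\Z^n$ with $|k_j\cdot(\alpha+i\beta)|\leqslant|k_j|^{-j}$. Then $u=\sum e^{ik_j\cdot x}$ is not smooth, while $Lu$ is.
\end{example}

\subsection{Dimension three}

\begin{theorem}\label{three}
A complex vector field $L$ on a closed connected oriented $3$-manifold $M$ is two-sided globally hypoelliptic if and only if, after a diffeomorphism, one of the following occurs.
\begin{itemize}
\item[i)] $M=\T^3$ and $L=g\,(\alpha\cdot\partial)$, where $g$ vanishes nowhere and $\alpha\in\R^3$ is Diophantine.
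\item[ii)] $L$ is subordinate to a Diophantine model of type {\rm(T)} or {\rm(N)}.
\end{itemize}
In particular, $M$ carries such a vector field if and only if it is a principal circle bundle over $\T^2$.
\end{theorem}

\begin{proof}
Sufficiency has been proved. In case i) of Theorem \ref{main} we use the theorem of Forni, Kocsard and Matsumoto \cite{Fo,Ko,Ma}, which rests on Taubes' proof of the Weinstein conjecture. It states that a real cohomology-free vector field on a closed orientable $3$-manifold is conjugate to a constant Diophantine field on $\T^3$.

In case ii) of Theorem \ref{main}, the form $\theta=i_{Y_0}i_{X_0}\mu$ is closed, has no zeros, and defines the foliation. The leaves are dense, so $[\theta]$ is not a multiple of an integral class. Hence $b_1\geqslant2$. If $b_1=3$, then $M$ is a torus by Corollary \ref{albanese}, and Theorem \ref{torus} applies.

If $b_1=2$, Corollary \ref{albanese} makes $M$ an oriented circle bundle over $\T^2$, and such a bundle is principal. By the uniqueness in the proof of that corollary, $\theta$ is the pull-back of a constant form. So the foliation is the preimage of a linear flow. This flow is Diophantine, since otherwise the series in Example \ref{ex} would give a singular solution on $\T^2$, and hence on $M$.
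\end{proof}

\subsection{Removing the hypothesis on the transpose}

\begin{theorem}\label{oneside}
Let $L$ be a globally hypoelliptic vector field on a closed connected oriented $3$-manifold, with no zeros and no one-dimensional orbits. Then, after a diffeomorphism, $L$ is subordinate to a Diophantine model. In particular $\tL$ is globally hypoelliptic.
\end{theorem}

We need one more lemma. Line bundles below are smooth and holomorphic along the leaves.

\begin{lemma}\label{infinite}
Let $M'$ be a closed oriented $3$-manifold foliated by Riemann surfaces. Suppose that the foliation has trivial tangent bundle and no transverse invariant measure. Then for every line bundle $E$, the operator $\db$ on smooth sections of $E$ has finite dimensional kernel and closed range of infinite codimension.
\end{lemma}

\begin{proof}
By the theorem of Deroin and Kleptsyn \cite{DK}, in the form given in \cite{CG}, the normal bundle has a metric of positive leafwise curvature. That is, there is a smooth defining form $\theta=e^{\ell}dy$ with $\partial_Z\partial_{\bar Z}\ell<0$.

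Let $W=g\,\partial_{\bar Z}$ be a global nowhere vanishing field of type $(0,1)$, and let $V$ be a real field with $\theta(V)=1$. Use the same letters for the covariant derivatives of a unitary connection on $E$ that extends $\db$. Below, $O(1)$ denotes an operator of order zero that does not depend on $k$.

Put $D=W+k\,(W\ell)$. We have $[W,\overline W]=\gamma W-\bar\gamma\overline W+O(1)$ for some function $\gamma$, and on functions $\overline WW+\gamma W=|g|^2\partial_Z\partial_{\bar Z}$. A direct computation gives
\[
[D^*,D]=\gamma D+\bar\gamma D^*-2k|g|^2\partial_Z\partial_{\bar Z}\ell+O(1).
\]
Hence $\|v\|_0\leqslant\|Dv\|_0$ for all large $k$. For $k=0$ the same identity gives $\|\overline Wv\|_0\leqslant C(\|Wv\|_0+\|v\|_0)$. Commuting with operators of order $j$, we get
\begin{equation}\label{leafwise}
\|\overline Ws\|_{j}\leqslant C_j(\|Ws\|_{j}+\|s\|_{j}).
\end{equation}

Modulo $W$, $\overline W$ and terms of order zero, $[W,V]=-(W\ell)V$. Therefore
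\[
DV^k=V^kW+Q_1W+Q_2\overline W+Q_3,
\]
with the $Q_j$ of order $k-1$. For large $k$ this and \eqref{leafwise} bound $\|V^ks\|_0$, and then
\[
\|s\|_k\leqslant C_k(\|Ws\|_k+\|s\|_{k-1}).
\]
So the kernel is finite dimensional and the range is closed.

Let $\Sigma$ be a closed transversal. It is locally a graph $Z=\zeta(y)$. The functions $Z-\zeta(y)$ define a line bundle $\mathcal O(\Sigma)$ with a holomorphic section $s_\Sigma$ vanishing on $\Sigma$. Every smooth section $\varrho$ of $E\otimes\mathcal O(\Sigma)$ over $\Sigma$ extends to a smooth section $\tilde\varrho$ that is holomorphic near $\Sigma$. Then $\db\tilde\varrho=s_\Sigma f_\varrho$, with $f_\varrho$ a smooth $E$-valued form. If $f_\varrho=\db v$, then $\tilde\varrho-s_\Sigma v$ is a holomorphic section that restricts to $\varrho$. So if the range for $E$ had finite codimension, the kernel for $E\otimes\mathcal O(\Sigma)$ would be infinite dimensional. We have just excluded this.
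\end{proof}

\begin{proof}[Proof of Theorem \ref{oneside}]
By Lemma \ref{basic}, Proposition \ref{collapse} applies. Suppose that there is no transverse invariant measure. Apply Lemma \ref{infinite} to the bundle whose sections are locally $H\,dZ\wedge dy$. By duality, the distributions $u$ on $M'$ with $\db u=0$ form an infinite dimensional space.

Such a $u$ is holomorphic in $Z$ with values in the distributions of $y$. So $u\circ\pi$ is defined and $L(u\circ\pi)=0$. If $u\circ\pi=0$, then $u$ vanishes on the open set of regular values of $\pi$. This set meets every plaque, so $u=0$. This contradicts $\ker L=\C$.

So $\F$ has a transverse invariant measure. It defines a closed current $\theta$ of degree one with $\theta(L)=0$. Write $\theta=\beta+dv$, with $\beta$ a smooth closed form and $v$ a distribution. Then $Lv=-\beta(L)$ is smooth, so $v$ and $\theta$ are smooth. Locally $\theta=a(y)\,dy$ with $a\geqslant0$.

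The zero set $A$ of $\theta$ is a closed union of leaves, different from $M$. Its indicator function lies in $\ker L$, so $A$ has measure zero. Hence the local primitives of $\theta$ are strictly increasing in $y$. They are topological transverse coordinates that differ by constants. Suppose that $A\neq\emptyset$. Measure the distance to $A$ in these coordinates, along the orbits of a transverse vector field, and truncate it at a small $\epsilon>0$. The result is continuous, constant along the leaves, and not constant. This is impossible, so $\theta$ has no zeros.

By Tischler's theorem \cite{Ti}, $M$ fibers over the circle with fibers whose tangent planes are close to $T\F$. Since $T\F$ is trivial, the fibers are tori. The class $[\theta]$ is not a multiple of an integral class, because $\ker L=\C$. So $b_1\geqslant2$, the monodromy in $SL_2(\Z)$ is unipotent, and $M$ is a principal circle bundle over $\T^2$.

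Therefore $[\theta]$ contains a nonzero constant form on $\T^3$, or the pull-back of one on $\T^2$. By the theorem of Laudenbach and Blank \cite{LB}, cohomologous nonsingular closed $1$-forms on a closed $3$-manifold are isotopic. So we may assume that $\theta$ is this form. The foliation is Diophantine, since otherwise the series in Example \ref{ex} would give a singular solution. Theorem \ref{suff} gives the last assertion.
\end{proof}

\end{document}
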